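\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\title{Number of eigenvalues of the fractional Laplacian\\ in a {\sf V}-shaped waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We count the eigenvalues below the essential spectrum of the restricted fractional Dirichlet Laplacian $(-\Delta)^s$ in a {\sf V}-shaped waveguide of opening $2\beta$ in $\R^n$. For all $n\geqslant2$, all $s\in(0,1)$ and every bounded Lipschitz cross-section, there is exactly one eigenvalue when $\beta$ is close to $\pi/2$. This answers a question of Bakharev and Matveenko. We also find the asymptotics of this eigenvalue. As $\beta\to0$, the number of eigenvalues obeys a Weyl law of order $1/\beta$ if $n+2s>3$, and is equivalent to $1/(2\beta^2)$ if $n=2$, $s=1/2$. For planar waveguides and small $s$ the number is determined exactly for every angle.

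\medskip

\noindent{\bf AMS classification codes:} Primary: 35R11, Secondary: 35P20, 81Q10.

\section{Introduction}

This work concerns the number $N(\beta)$ of eigenvalues that the restricted fractional Dirichlet Laplacian has below its essential spectrum in two semi-infinite tubes joined at an angle $2\beta$.

Much is known for the ordinary Laplacian in a broken strip. An eigenvalue was found in \cite{ESS} for the right angle and in \cite{Av91} for all angles. The latter paper also shows that its distance to the threshold is of fourth order in the bend. The eigenvalue is unique if the opening is wide enough \cite{NaSh,Pa}. The number of eigenvalues is always finite and grows at least like $1/\beta$ as $\beta\to0$ \cite{DLR}.

In the fractional case, Bakharev and Nazarov \cite{BaNa} identified the essential spectrum with a ray $[\Lambda,+\infty)$. Bakharev and Matveenko \cite{BaMa} proved that $N(\beta)\geqslant1$ for all $\beta\in(0,\pi/2)$ and that the eigenvalues are monotone in $\beta$. They left open whether the eigenvalue is unique, even for wide openings. The later works \cite{BaMa25,INNT} give existence theorems for related problems and do not bound the number of eigenvalues from above.

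We prove the following. The answers depend on the exponent $\nu=n-1+2s$, which exceeds $2$ unless $n=2$ and $s\leqslant1/2$.
\begin{itemize}
\item In all cases $N(\beta)=1$ for $\beta$ close to $\pi/2$ (Theorem \ref{thm-unique}).
\item As $\kappa=\cos\beta\to0$, the distance from this eigenvalue to $\Lambda$ is equivalent to a constant times $\kappa^4$ if $\nu>2$, $\kappa^4/|\log\kappa|$ if $\nu=2$, and $\kappa^{2+1/s}$ if $\nu<2$ (Theorem \ref{thm-weak}).
\item As $\beta\to0$, the product $\beta N(\beta)$ tends to a finite phase space volume if $\nu>2$, while $\beta^2N(\beta)\to1/2$ if $\nu=2$ (Theorem \ref{thm-small}).
\item For $n=2$ and small $s$, uniqueness holds if and only if $\beta\geqslant\beta_*(s)$, where $\beta_*(s)$ solves an explicit equation. At this angle $N$ jumps from one to infinity (Theorem \ref{thm-exact}). Since $\beta_*(s)\to\pi/2$ as $s\to0$, no angle guarantees uniqueness for all $s$.
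\end{itemize}
Outside the last case we do not compute the angle at which uniqueness is lost. In particular, the right-angled strip with $s\geqslant1/2$ remains undecided.

As noted in \cite{BaMa}, the obstacle to uniqueness is that the outlets cannot be decoupled by Neumann conditions. We use the straightening from \cite{BaMa}, which makes the energy linear in $\cos\beta$. Our main observation is that the perturbation is a product of two linear functionals plus a term controlled by the energy in excess of the threshold. Such a product has only one negative direction. Splitting off a singular part of finite rank is familiar from weakly coupled Schr\"odinger operators \cite{Si}. Here the remainder is estimated by a weighted inequality for the Hilbert transform.

Sec.~\ref{notation} contains the notation and the facts we need about the straight tube. The four theorems are proved in Secs.~\ref{uniqueness}--\ref{exact}, one in each section.

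\section{Notation and statement of the problem}
\label{notation}

Points of $\R^n$, $n\geqslant2$, are written as $X=(x,y,z)$ with $y\in\R^{n-2}$. Let $\omega\subset\R^{n-1}$ be a bounded Lipschitz domain, $s\in(0,1)$, $\beta\in(0,\pi/2]$, and put
\[
h=\sin\beta,\quad \kappa=\cos\beta,\quad \nu=n-1+2s,\qquad
\Omega_\beta=\{X\colon (hx-\kappa|z|,y)\in\omega\}.
\]
For $z>0$ we also use the rotated coordinates $\tilde x=hx-\kappa z$, $l=\kappa x+hz$, and for $z<0$ their mirror images. The upper half of $\Omega_\beta$ lies in the straight tube $\mathcal T=\{(\tilde x,y)\in\omega,\ l\in\R\}$. The distance between the points $l$ and $l'$ on the two axes $\{\tilde x=0,\ y=0\}$ is
\[
D(l,l')=(l^2+l'^2-2ll'\cos2\beta)^{1/2}\geqslant |l|\sin2\beta .
\]

A hat denotes the unitary Fourier transform and $\|\cdot\|$ the $L_2$-norm. Functions other than Fourier transforms are real. The operator $\mathcal A_s^\Omega$ is generated by the form
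\[
a[u]=\int_{\R^n}|\pmb\xi|^{2s}|\hat u|^2d\pmb\xi=\frac{c_{n,s}}2\iint K(X,Y)\,|u(X)-u(Y)|^2\,dXdY
\]
on the space $\widetilde H^s(\Omega)$ of functions in $H^s(\R^n)$ supported in $\overline\Omega$. Here
\[
K(X,Y)=|X-Y|^{-\nu-1},\qquad c_{n,s}=\frac{4^ss\,\Gamma(n/2+s)}{\pi^{n/2}\Gamma(1-s)}.
\]
Let $\Lambda<\Lambda_2$ be the two lowest eigenvalues of $\mathcal A_s^\omega$. Let $\varphi>0$ be its normalized first eigenfunction and $m=\int\varphi$. By \cite{BaNa}, the ray $[\Lambda,+\infty)$ is the spectrum of $\mathcal A_s^{\Omega_{\pi/2}}$ and the essential spectrum of every $\mathcal A_s^{\Omega_\beta}$.

The index $\ind$ of a form is the supremum of the dimensions of subspaces on which the form is negative definite. The number $N(\beta)$ of eigenvalues below $\Lambda$, counted with multiplicity, is the index of
\[
q[u]=a[u]-\Lambda\|u\|^2,\qquad u\in\widetilde H^s(\Omega_\beta).
\]

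In a straight tube, the Fourier transform along the axis decomposes $a$ into the forms
\[
b_\zeta[v]=\int_{\R^{n-1}}(|\xi|^2+\zeta^2)^s|\hat v(\xi)|^2d\xi .
\]
Put $\tau(\zeta)=b_\zeta[\varphi]-\Lambda$. This function is even, continuous and strictly increasing in $|\zeta|$, and $0\leqslant\tau(\zeta)\leqslant|\zeta|^{2s}$. We write $\tau_\delta(\zeta)=\tau(\min\{|\zeta|,\delta\})$. The change of behaviour at $\nu=2$ in the next lemma already appears in \cite{BaNa,BaMa} and, for thin planar domains, in \cite{Ch}.

\begin{lemma}\label{lem-disp}
As $\zeta\to0$,
\[
\begin{array}{lll}
\tau(\zeta)\sim M\zeta^2, & M=s\int|\xi|^{2s-2}|\hat\varphi|^2d\xi, & \text{if }\nu>2,\\[1mm]
\tau(\zeta)\sim M\zeta^2\log(1/|\zeta|), & M=\frac{m^2}{2\pi}, & \text{if }\nu=2,\\[1mm]
\tau(\zeta)\sim M|\zeta|^\nu, & M=\frac{m^2}{2\pi}\int_\R\bigl((1+\xi^2)^s-|\xi|^{2s}\bigr)d\xi, & \text{if }\nu<2.
\end{array}
\]
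Let $\eps\in(0,1)$ and let $\delta>0$ be small enough, depending on $\eps$. Then for all $\zeta\in\R$ and all $v=v_0\varphi+w\in\widetilde H^s(\omega)$ with $w\perp\varphi$,
\begin{equation}\label{eq-gap}
b_\zeta[v]-\Lambda\|v\|^2\geqslant(1-\eps)\tau_\delta(\zeta)|v_0|^2+\tfrac12(\Lambda_2-\Lambda)\|w\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\tau(\zeta)=\int((|\xi|^2+\zeta^2)^s-|\xi|^{2s})|\hat\varphi|^2d\xi$. If $\nu>2$, the integral defining $M$ is finite because $\hat\varphi$ is bounded, and dominated convergence applies. If $\nu\leqslant2$, then $n=2$. The complement of any neighbourhood of $\xi=0$ contributes $O(\zeta^2)$, and $|\hat\varphi(\xi)|^2\to m^2/(2\pi)$ as $\xi\to0$. The substitution $\xi\to|\zeta|\xi$ gives the two remaining formulas.

The form $b_\zeta-b_0$ is non-negative and at most $|\zeta|^{2s}\|\cdot\|^2$. Hence
\[
(b_\zeta-b_0)[v]\geqslant(1-\eps)\tau(\zeta)|v_0|^2-\eps^{-1}|\zeta|^{2s}\|w\|^2 .
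\]
Also $b_0[v]-\Lambda\|v\|^2\geqslant(\Lambda_2-\Lambda)\|w\|^2$. This proves \eqref{eq-gap} for $|\zeta|\leqslant\delta$. For larger $|\zeta|$ use the monotonicity of $b_\zeta$.
\end{proof}

We recall the Caffarelli--Silvestre extension \cite{CaSi}. Let $C_s=2^{2s-1}\Gamma(s)/\Gamma(1-s)$. The minimum of $C_s\int_0^\infty t^{1-2s}(\mathsf p'^2+\mathsf p^2)dt$ under the condition $\mathsf p(0)=1$ equals one, and the minimizer satisfies $0<\mathsf p\leqslant1$. The extension of $u$ is the function with Fourier transform $\hat u(\pmb\xi)\mathsf p(t|\pmb\xi|)$. We denote the extension of $\varphi$ by $\Phi(x,y,t)$.

Put $\mathcal E(W)=C_s\iint t^{1-2s}|\nabla W|^2dXdt$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_*$ be the scalar product and the norm in $L_2(\R^{n-1}\times\R_+)$ with weight $C_st^{1-2s}$. Then
\begin{equation}\label{eq-ext}
a[u]=\inf_{W|_{t=0}=u}\mathcal E(W),\qquad
b_\zeta[v]=\inf_{W|_{t=0}=v}\bigl(\|\nabla W\|_*^2+\zeta^2\|W\|_*^2\bigr).
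\end{equation}
Both infima are approached by multiplying the minimizer by a cut-off $\chi(t/T)$ and letting $T\to\infty$. So we may work in the class $\mathcal W(\Omega)$ of functions of finite energy that vanish for large $t$ and have trace in $\widetilde H^s(\Omega)$. The index of $a-\lambda\|\cdot\|^2$ equals that of $\mathcal E(W)-\lambda\|W|_{t=0}\|^2$ on $\mathcal W(\Omega)$.

Following \cite{BaMa}, we write $W\in\mathcal W(\Omega_\beta)$ as $W(X,t)=V(hx-\kappa|z|,y,z,t)$ with $V\in\mathcal W(\Omega_{\pi/2})$. Denote the traces by $w$ and $v$. For $E\geqslant0$ the chain rule gives
\begin{equation}\label{eq-pencil}
h\bigl(\mathcal E(W)-(\Lambda-E)\|w\|^2\bigr)=\mathfrak q_E[V]+\kappa\,\mathfrak r[V],
\end{equation}
where
\[
\mathfrak q_E[V]=\mathcal E(V)-(\Lambda-E)\|v\|^2\geqslant E\|v\|^2,\qquad
\mathfrak r[V]=-2\int_\R\sgn z\,\langle\partial_xV,\partial_zV\rangle\,dz .
\]
In particular, $N(\beta)=\ind(\mathfrak q_0+\kappa\mathfrak r)$ is non-increasing in $\beta$. We also use the main theorem of \cite{BaMa}: $N(\beta)\geqslant1$ for every $\beta\in(0,\pi/2)$.

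The letter $C$ stands for positive constants independent of $\beta$. Dependence on auxiliary parameters is shown by subscripts.

\section{Uniqueness of the eigenvalue}
\label{uniqueness}

Let $V\in\mathcal W(\Omega_{\pi/2})$ have trace $v$, and let $\hat V$, $\hat v$ be their Fourier transforms in $z$. Put $v_0(\zeta)=\int_\omega\hat v(\cdot,\zeta)\varphi$ and define two functions of $z$ by
\[
\hat f=v_0\,\mathbf 1_{[-1,1]},\qquad g(z)=\langle V(\cdot,z,\cdot),\partial_x\Phi\rangle .
\]
Both belong to $H^1(\R)$. We set $F(V)=f(0)$ and $G(V)=g(0)$.

\begin{lemma}\label{lem-key}
There is $C_0=C_0(s,\omega)$ such that for all $V\in\mathcal W(\Omega_{\pi/2})$
\[
\bigl|\mathfrak r[V]-4F(V)G(V)\bigr|\leqslant C_0\,\mathfrak q_0[V].
\]
\end{lemma}
\begin{proof}
Since $g'=\langle\partial_zV,\partial_x\Phi\rangle$, integration by parts on the two half-lines gives
\[
\mathfrak r[V]-4f(0)g(0)=-2I_1+2I_2,
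\]
where
\[
I_1=\int_\R\sgn z\,\langle\partial_xV-f\partial_x\Phi,\partial_zV\rangle\,dz,\qquad I_2=\int_\R\sgn z\,f'g\,dz .
\]
We write $\mathfrak q_0[V]=\int e(\zeta)d\zeta$ with $e=\|\nabla\hat V\|_*^2+\zeta^2\|\hat V\|_*^2-\Lambda\|\hat v\|^2$.

\medskip\noindent{\bf Estimates for fixed $\zeta$.}
The trace $w$ of $W=\hat V-v_0\Phi$ is orthogonal to $\varphi$. Hence $\langle\nabla W,\nabla\Phi\rangle=\Lambda\int w\varphi=0$ and $\|\nabla W\|_*^2\geqslant\Lambda_2\|w\|^2$. It follows that
\begin{equation}\label{eq-e1}
(1-\Lambda/\Lambda_2)\|\nabla W\|_*^2+\zeta^2\|\hat V\|_*^2\leqslant e(\zeta).
\end{equation}
By \eqref{eq-ext} and \eqref{eq-gap},
\begin{equation}\label{eq-e2}
\tau_1(\zeta)|v_0(\zeta)|^2\leqslant Ce(\zeta).
\end{equation}
We claim that also
\begin{equation}\label{eq-e3}
\zeta^2|\hat g(\zeta)|^2\leqslant C\tau_1(\zeta)e(\zeta).
\end{equation}
For $|\zeta|\geqslant1$ this follows from \eqref{eq-e1}. For $0<|\zeta|<1$ split $\Phi=\Phi_<+\Phi_>$ into the parts with transversal frequencies $|\xi|<|\zeta|$ and $|\xi|\geqslant|\zeta|$. Concavity gives
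\[
(|\xi|^2+\zeta^2)^s-|\xi|^{2s}\geqslant(2^s-1)|\xi|^{2s}\min\{1,\zeta^2/|\xi|^2\},
\]
and therefore
\[
\|\partial_x\Phi_<\|_*^2+\zeta^2\|\Phi_>\|_*^2\leqslant\int|\xi|^{2s}\min\{1,\zeta^2/|\xi|^2\}\,|\hat\varphi|^2d\xi\leqslant C\tau(\zeta).
\]
Since $\Phi_>$ is real, $\langle\partial_x\Phi,\Phi_>\rangle=\langle\partial_x\Phi_>,\Phi_>\rangle=0$. Integrating by parts in $x$, we find
\[
\hat g=\langle\hat V,\partial_x\Phi_<\rangle-\langle\partial_xW,\Phi_>\rangle .
\]
The Cauchy--Schwarz inequality and \eqref{eq-e1} now give \eqref{eq-e3}.

\medskip\noindent{\bf Estimate of $I_1$.}
The Fourier transform of $\partial_xV-f\partial_x\Phi$ is $\partial_xW+\mathbf 1_{|\zeta|>1}v_0\partial_x\Phi$. By \eqref{eq-e1} and \eqref{eq-e2}, its squared norm is at most $Ce(\zeta)$. Moreover, $\int\|\partial_zV\|_*^2dz\leqslant\mathfrak q_0[V]$ by \eqref{eq-e1}. Thus $|I_1|\leqslant C\mathfrak q_0[V]$.

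\medskip\noindent{\bf Estimate of $I_2$.}
Let $\mathsf w(\zeta)=\tau(\zeta)/\zeta^2$ for $|\zeta|\leqslant1$ and $\mathsf w(\zeta)=1$ otherwise. By \eqref{eq-e2} and \eqref{eq-e3},
\[
\int\mathsf w\,|\widehat{f'}|^2d\zeta+\int\mathsf w^{-1}|\hat g|^2d\zeta\leqslant C\mathfrak q_0[V].
\]
In the three cases of Lemma \ref{lem-disp}, $\mathsf w$ is comparable to $1$, to $1+\log_+(1/|\zeta|)$ and to $1+|\zeta|^{2s-1}$. For each of these weights the mean over an interval is at most a constant times the infimum over that interval. So $\mathsf w$ satisfies the Muckenhoupt condition $A_2$, and the Hilbert transform is bounded in $L_2(\R;\mathsf w\,d\zeta)$ by \cite{HMW}. On the Fourier side, multiplication by $\sgn z$ is a constant multiple of the Hilbert transform. Hence
\[
|I_2|\leqslant C\Bigl(\int\mathsf w\,|\widehat{f'}|^2d\zeta\Bigr)^{1/2}\Bigl(\int\mathsf w^{-1}|\hat g|^2d\zeta\Bigr)^{1/2}\leqslant C\mathfrak q_0[V].\qedhere
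\]
\end{proof}

\begin{theorem}\label{thm-unique}
For every $n\geqslant2$, $s\in(0,1)$ and $\omega$ there is $\beta_0<\pi/2$ such that, for $\beta\in[\beta_0,\pi/2)$, the discrete spectrum of $\mathcal A_s^{\Omega_\beta}$ consists of exactly one simple eigenvalue.
\end{theorem}
\begin{proof}
Let $\kappa\leqslant1/C_0$. By Lemma \ref{lem-key}, the form $\mathfrak q_0+\kappa\mathfrak r$ is non-negative on the kernel of $F$, which has codimension one. Hence $N(\beta)\leqslant1$. The reverse inequality is the theorem of \cite{BaMa}.
\end{proof}

\section{Asymptotics of the eigenvalue}
\label{asymptotics}

By \eqref{eq-e3}, for every measurable $B\subset\R$,
\begin{equation}\label{eq-G}
\Bigl(\int_B|\hat g|\,d\zeta\Bigr)^2\leqslant C\,\mathfrak q_0[V]\int_B\frac{\tau_1(\zeta)}{\zeta^2}\,d\zeta .
\end{equation}
The function $\tau_1/\zeta^2$ is integrable on $\R$, and $\partial_x\Phi\not\equiv0$. So the constant
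\[
\gamma=\sup\bigl\{G(V)^2/\mathfrak q_0[V]\colon\ 0\ne V\in\mathcal W(\Omega_{\pi/2})\bigr\}
\]
is finite and positive. It depends only on $s$ and $\omega$.

\begin{theorem}\label{thm-weak}
Let $M$ be as in Lemma \ref{lem-disp}. As $\kappa=\cos\beta\to0$,
\[
\Lambda-\lambda_1(\mathcal A_s^{\Omega_\beta})\sim
\begin{cases}
\dfrac{4\gamma^2}{M}\,\kappa^4, & \nu>2,\\[3mm]
\dfrac{2\gamma^2}{M}\,\dfrac{\kappa^4}{|\log\kappa|}, & \nu=2,\\[3mm]
M^{-\frac1{2s}}\Bigl(\dfrac{4\gamma\kappa^2}{\nu\sin(\pi/\nu)}\Bigr)^{1+\frac1{2s}}, & \nu<2.
\end{cases}
\]
\end{theorem}
\begin{proof}
For $E>0$ the form $\mathfrak q_E$ defines a scalar product. Let $(\cdot,\cdot)_E$ and $\|\cdot\|_E$ be the dual scalar product and norm on functionals. Put
\[
J(E)=\frac1{2\pi}\int_{-1}^1\frac{d\zeta}{\tau(\zeta)+E}.
\]
By Lemma \ref{lem-disp}, $J(E)\to\infty$ as $E\to0$.

\medskip\noindent{\bf The functionals $F$ and $G$ as $E\to0$.}
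We have $F(V)=(2\pi)^{-1/2}\int_{-1}^1v_0\,d\zeta$. Hence \eqref{eq-gap} gives $\|F\|_E^2\leqslant(1-\eps)^{-1}J(E)+C_\eps$. Extensions of $\varphi(x,y)f(z)$ with $\hat f=\mathbf 1_{[-1,1]}/(\tau+E)$ give $\|F\|_E^2\geqslant J(E)$. Thus $\|F\|_E^2\sim J(E)$. Since $\mathfrak q_E$ decreases to $\mathfrak q_0$, the quantity $\|G\|_E^2$ increases to $\gamma$.

Restriction to the frequencies $|\zeta|<\delta$ is a $\mathfrak q_E$-orthogonal projection in $\mathcal W(\Omega_{\pi/2})$. It splits each functional into a low and a high frequency part. By \eqref{eq-e2}, the high part of $F$ has norm at most $C_\delta$. By \eqref{eq-G}, the norm of the low part of $G$ tends to zero with $\delta$, uniformly in $E$. Consequently $(F,G)_E=o(\|F\|_E)$ as $E\to0$, and
\begin{equation}\label{eq-FG}
\inf_V\frac{F(V)G(V)}{\mathfrak q_E[V]}=\frac{(F,G)_E-\|F\|_E\|G\|_E}2\sim-\frac12\sqrt{\gamma J(E)} .
\end{equation}

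\medskip\noindent{\bf The equation for the eigenvalue.}
Now let $E=\Lambda-\lambda_1(\mathcal A_s^{\Omega_\beta})$. The form \eqref{eq-pencil} is non-negative, and it tends to zero along truncated extensions of the first eigenfunction. Therefore $\inf_V\mathfrak r[V]/\mathfrak q_E[V]=-1/\kappa$.

Lemma \ref{lem-key} and the bound $\|F\|_E^2\leqslant1/E$ give $1/\kappa\leqslant C_0+4\sqrt{\gamma/E}$. So $E\to0$ as $\kappa\to0$. Lemma \ref{lem-key} and \eqref{eq-FG} then yield
\[
4\gamma\kappa^2J(E)\to1 .
\]
Define $\zeta_E>0$ by $\tau(\zeta_E)=E$ and let $\mu=\min\{\nu,2\}$. By Lemma \ref{lem-disp}, $\tau(p\zeta_E)/E\to p^\mu$ for $p>0$, and $\tau(p\zeta_E)/E\geqslant p^{1+s}/C$ for $1\leqslant p\leqslant1/\zeta_E$. Dominated convergence gives
\[
J(E)\sim\frac{\zeta_E}{\pi E}\int_0^\infty\frac{dp}{1+p^\mu},\qquad\text{hence}\qquad
\frac{\tau(\zeta_E)}{\zeta_E}\sim\frac{4\gamma\kappa^2}{\mu\sin(\pi/\mu)} .
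\]
It remains to insert the asymptotics of $\tau$ and solve for $E=\tau(\zeta_E)$. For $\nu=2$ note that the last relation implies $\log\zeta_E\sim2\log\kappa$.
\end{proof}

\section{Number of eigenvalues for small angles}
\label{small}

For a bounded open set $\mathcal O\subset\R^{n-1}$, let $H_{\mathcal O}$ be the closure of $C_0^\infty(\mathcal O)$ in $H^s(\R^{n-1})$. For a compact set $\mathcal O$, let $H_{\mathcal O}$ consist of the functions in $H^s(\R^{n-1})$ supported in $\mathcal O$. Denote by $\mathcal N(\mathcal O,p,\lambda)$ the index of $b_p-\lambda\|\cdot\|^2$ on $H_{\mathcal O}$, and put
\[
P(\mathcal O,\lambda)=\frac1\pi\int_0^\infty\mathcal N(\mathcal O,p,\lambda)\,dp,\qquad
\omega_r=\{(y,z)\colon(r-|z|,y)\in\omega\}.
\]

\begin{theorem}\label{thm-small}
If $\nu>2$, then
\[
\lim_{\beta\to0}\beta N(\beta)=\int_\R P(\omega_r,\Lambda)\,dr\in(0,\infty).
\]
If $\nu=2$, that is, $n=2$ and $s=1/2$, then $\lim\limits_{\beta\to0}\beta^2N(\beta)=\frac12$.
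\end{theorem}

We treat the junction and the outlets separately. Let $N_R(\beta,\lambda)$ be the index of $a-\lambda\|\cdot\|^2$ on the functions in $\widetilde H^s(\Omega_\beta)$ that vanish for $hx>R$.

\begin{lemma}\label{lem-core}
For fixed $R$, we have $hN_R(\beta,\lambda)\to\int_{-\infty}^RP(\omega_r,\Lambda)\,dr$ as $\beta\to0$ and $\lambda\to\Lambda$.
\end{lemma}
\begin{proof}
For sets in a fixed ball and bounded $\lambda$, the numbers $\mathcal N$ are uniformly bounded and vanish when $p^{2s}\geqslant\lambda$. Each eigenvalue of $b_p$ on $H_{\mathcal O}$ increases strictly with $p\geqslant0$, so it equals $\lambda$ for at most one $p$. Hence $P$ is continuous in $\lambda$, and $P(\mathcal O_k,\lambda)\to P(\mathcal O,\lambda)$ whenever the eigenvalues converge for each $p$.

The dilation $z\mapsto\kappa z$ changes Rayleigh quotients by a factor between $\kappa^{2s}$ and $\kappa^{-2s}$. By monotonicity and continuity in $\lambda$, it is therefore enough to treat the domain $\{(y,z)\in\omega_{hx}\}$ with $\lambda$ fixed, and to obtain the limit $\int_{-\infty}^RP(\omega_r,\lambda)dr$.

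\medskip\noindent{\bf Bracketing.}
Put $\omega_r^+=\{(y,z)\colon(r-|z|,y)\in\overline\omega\}$. These sets are empty for $r$ below some $r_0<R$. Divide $[r_0,R]$ into $2^k$ equal closed intervals $I$, and consider the open set $\mathcal O_I^-=\bigcap_{r\in I}\omega_r$ and the compact set $\mathcal O_I^+=\bigcup_{r\in I}\omega_r^+$.

The energy $\mathcal E$ is local, so we can impose Dirichlet or Neumann conditions on the extension at the boundaries of the slabs $\{hx\in I\}$. Expanding in sines or cosines in $x$ and using \eqref{eq-ext}, we get
\[
\sum_I\sum_{j\geqslant1}\mathcal N\Bigl(\mathcal O_I^-,\frac{\pi hj}{|I|},\lambda\Bigr)\leqslant N_R\leqslant
\sum_I\sum_{j\geqslant0}\mathcal N\Bigl(\mathcal O_I^+,\frac{\pi hj}{|I|},\lambda\Bigr).
\]
Since $\mathcal N$ is monotone in $p$, the two sides multiplied by $h$ tend to $\sum_I|I|P(\mathcal O_I^\mp,\lambda)$.

Now let $k\to\infty$. As $I$ shrinks to a point $r$, the spaces $H_{\mathcal O_I^-}$ increase and their union is dense in $H_{\omega_r}$. The spaces $H_{\mathcal O_I^+}$ decrease to $H_{\omega_r^+}$. In both cases the eigenvalues converge, by the min-max principle and the compact embedding into $L_2$. By dominated convergence, it remains to show that $H_{\omega_r^+}=H_{\omega_r}$ for almost all $r$.

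\medskip\noindent{\bf Coincidence of the spaces.}
Let $\Pi_r$ be the orthogonal projection of $H^s(\R^{n-1})$ onto $H_{\omega_r^+}$. It is a strong limit of step functions of $r$, hence measurable. For $v\in H^s$, the function $r\mapsto\mathbf 1_{r<R}\Pi_rv$ belongs to $L_2(\R;H^s)$ and has compact support in the closure of the Lipschitz domain $\Xi=\{(r,y,z)\colon(y,z)\in\omega_r\}$. A partition of unity, inward shifts and mollification approximate it in $L_2(\R;H^s)$ by functions in $C_0^\infty(\Xi)$. A subsequence converges in $H^s$ for almost all $r$, so $\Pi_rv\in H_{\omega_r}$ for almost all $r<R$. Let $v$ run through a countable dense set.
\end{proof}

\begin{lemma}\label{lem-tail}
Let $\eps\in(0,1/2)$, let $\delta<1$ be as in Lemma \ref{lem-disp}, and let $R$ be large enough, depending on $\eps$ and $\delta$. Then for all sufficiently small $\beta$
\[
N(\beta)\leqslant N_{R+1}(\beta,\Lambda+C_Rh^{2s})+\ind Q .
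\]
Here $Q$ is defined on odd functions $f\in L_2(\R)$ with $\operatorname{supp}\hat f\subset[-\delta,\delta]$ by
\[
Q[f]=(1-\eps)\int\tau|\hat f|^2d\zeta-(1+\eps)Am^2\int\frac{f^2\,dl}{\max\{2h|l|,R\}^\nu},
\]
and $A=c_{n,s}\int_\R(1+p^2)^{-(\nu+1)/2}dp$.
\end{lemma}
\begin{proof}
If $W\in\mathcal W(\Omega_\beta)$ is odd in $z$, then $W\mathbf 1_{z>0}\in\mathcal W(\mathcal T)$. Hence $q\geqslant0$ on odd functions, and we need only consider functions even in $z$.

\medskip\noindent{\bf Localization.}
Take smooth functions $\chi_0,\chi_1$ of $hx$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_1=0$ for $hx\leqslant R$ and $\chi_0=0$ for $hx\geqslant R+1$. Expanding the squares in the double integral, as in \cite{LY}, gives
\[
q[u]\geqslant q[\chi_0u]+q[\chi_1u]-\int Zu^2,
\]
where
\[
Z(X)=\frac{c_{n,s}}2\int_{\Omega_\beta}K(X,Y)\sum_j|\chi_j(X)-\chi_j(Y)|^2dY .
\]
The sum is at most $C\min\{1,h^2|X-Y|^2\}$, so $Z\leqslant Ch^{2s}$. If $hx\geqslant2R+2$, the integrand is supported in a set of measure at most $C_R/h$ at distance at least $x/2$ from $X$. Thus $Z\leqslant C_Rh^{2s}(1+h|x|)^{-\nu}$ in $\Omega_\beta$.

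The terms with $\chi_0u$ account for $N_{R+1}$. It remains to bound the index of $q[u]-\int Zu^2$ on even functions supported in $\{hx\geqslant R\}$.

\medskip\noindent{\bf Reduction to one dimension.}
Such a function is the sum of two mirror images $u_+$ and $u_-$ with separated supports. On these supports $2hl\geqslant l\sin2\beta\geqslant R$ and $x\geqslant l/2$. Let $\check u_+$ be the image of $u_+$ under $l\mapsto-l$, and put $\bar u=u_+-\check u_+\in\widetilde H^s(\mathcal T)$. Then
\[
q[u]=q[\bar u]-2c_{n,s}\iint K(X,Y)\,u_+(X)\bigl(u_-(Y)+\check u_+(Y)\bigr)dXdY .
\]
In the term with $u_-$ we have $K\leqslant(1+C/R)D^{-\nu-1}$, and
\[
c_{n,s}\int_\R D(l,l')^{-\nu-1}dl'=A(l\sin2\beta)^{-\nu}.
\]
In the term with $\check u_+$ we have $K\leqslant(l+|l'|)^{-\nu-1}$. The Schur test gives, for small $\beta$,
\[
q[u]-\int Zu^2\geqslant q[\bar u]-\int_\R\frac{(1+C/R)A\|\bar u(\cdot,l)\|_{L_1(\omega)}^2+C_Rh^{2s}\|\bar u(\cdot,l)\|^2}{\max\{2h|l|,R\}^\nu}\,dl .
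\]
Write $\bar u=f(l)\varphi+w$, where $f$ is the part of $\int_\omega\bar u\varphi$ with frequencies in $[-\delta,\delta]$. The function $f$ is odd. By \eqref{eq-gap},
\[
q[\bar u]\geqslant(1-\eps)\int\tau|\hat f|^2d\zeta+C_\delta^{-1}\|w\|^2 .
\]
For large $R$ and then small $\beta$, the numerator in the previous display is at most $(1+\eps)Am^2f^2+C_\eps\|w(\cdot,l)\|^2$. The terms with $w$ have a non-negative sum once $C_\eps R^{-\nu}\leqslant C_\delta^{-1}$. So $q[u]-\int Zu^2\geqslant Q[f]$, with $f$ depending linearly on $u$.
\end{proof}

For $n=2$ we shall use the following test functions. Let $f\in C_0^\infty(\R_+)$ be supported far enough from the origin. Put $u_+=\varphi(\tilde x)f(l)$, let $u_-$ be its mirror image, and let $u_f=u_++u_-$. Then
\begin{equation}\label{eq-test}
\tfrac12q[u_f]=q[u_+]-c_{2,s}\iint K\,u_+(X)u_-(Y)\,dXdY,\qquad q[u_+]=\int\tau|\hat f|^2d\zeta .
\end{equation}
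If $f(l)=l^s\psi(\log l)$ and $k_\beta(\sigma)=(2\cosh\sigma-2\cos2\beta)^{-1-s}$, then
\begin{equation}\label{eq-log}
\iint\frac{f(l)f(l')}{D(l,l')^{2+2s}}\,dl\,dl'=\iint k_\beta(\sigma-\sigma')\psi(\sigma)\psi(\sigma')\,d\sigma d\sigma' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-small}]
{\bf The case $\nu>2$.}
Calogero's bound \cite{Ca} states that, for non-increasing $\mathcal V\geqslant0$, the Dirichlet operator $-d^2/dl^2-\mathcal V$ on $\R_+$ has at most $\frac2\pi\int\sqrt{\mathcal V}$ negative eigenvalues. Take $\eps=1/4$. Since $\tau\geqslant\zeta^2/C$ on $[-\delta,\delta]$, we get $\ind Q\leqslant Ch^{-1}R^{1-\nu/2}$. Also $N(\beta)\geqslant N_R(\beta,\Lambda)$ for every $R$. Lemmas \ref{lem-core} and \ref{lem-tail} give
\begin{multline*}
\int_\R P(\omega_r,\Lambda)dr\leqslant\liminf hN(\beta)\leqslant\limsup hN(\beta)\\
\leqslant\int_{-\infty}^{R+1}P(\omega_r,\Lambda)dr+CR^{1-\nu/2}.
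\end{multline*}
So the integral is finite, and the limit follows on letting $R\to\infty$. For large $r$ the set $\omega_r$ consists of two copies of $\omega$. The form $b_0-\Lambda\|\cdot\|^2$ is negative on the sum of the two copies of $\varphi$, so $P(\omega_r,\Lambda)>0$.

\medskip\noindent{\bf Upper bound for $\nu=2$.}
Now $c_{2,1/2}=1/(2\pi)$ and $Am^2=2M$. Choose $\delta$ so that also $\tau\geqslant(1-\eps)M\zeta^2\log(1/|\zeta|)$ on $[-\delta,\delta]$.

For $f$ in the domain of $Q$, the function $f(l)/l$ is even and square integrable. Its Fourier transform $\Psi\in H^1(\R)$ is even and satisfies $i\Psi'=\hat f$, so it vanishes outside $[-\delta,\delta]$. With $\psi(\sigma)=\Psi(e^{-\sigma})$ we obtain
\[
Q[f]\geqslant2(1-\eps)^2M\int_0^\infty\bigl(\sigma\psi'^2-\Theta\psi^2\bigr)e^{-\sigma}d\sigma,\qquad\Theta=\frac{1+\eps}{2(1-\eps)^2h^2}.
\]
Expand $\psi=\sum\psi_jL_j$ in Laguerre polynomials. Since $(\sigma e^{-\sigma}L_j')'=-je^{-\sigma}L_j$ and $\psi$ is bounded, integration by parts and Bessel's inequality give $\int\sigma\psi'^2e^{-\sigma}d\sigma\geqslant\sum j\psi_j^2$. Hence $\ind Q\leqslant\Theta+1$. By Lemma \ref{lem-core} the junction contributes $O(1/h)$. Letting $\eps\to0$, we get $\limsup h^2N(\beta)\leqslant1/2$.

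\medskip\noindent{\bf Lower bound for $\nu=2$.}
We use \eqref{eq-test} with $f(l)=l^{1/2}\psi(\log l)$ and $\psi\in C_0^\infty(\eps h^{-2},2h^{-2})$. The terms $o(1)$ below refer to $h\to0$ and are uniform in $\psi$.

Splitting $f'$ at a point $\rho\geqslant1$ gives
\[
\|\widehat{f'}\|_{L_2(-1/\rho,1/\rho)}\leqslant\|f'\|_{L_2(\rho,\infty)}+\rho^{-1/2}\int_0^\rho|f'|\,dl .
\]
Take the norm in $L_2((1,\infty);d\rho/\rho)$ and apply Hardy's inequality:
\[
\Bigl(\int\log_+\frac1{|\zeta|}\,|\widehat{f'}|^2d\zeta\Bigr)^{1/2}\leqslant\Bigl(\int f'^2\log l\,dl\Bigr)^{1/2}+2\|f'\| .
\]
For every $\eta>0$ we have $\tau(\zeta)\leqslant\zeta^2\bigl((M+\eta)\log_+(1/|\zeta|)+C_\eta\bigr)$, and $\log l\geqslant\eps h^{-2}$ on the support of $f$. Hence
\[
\int\tau|\hat f|^2d\zeta\leqslant(M+o(1))\int\sigma\bigl(\psi'+\tfrac12\psi\bigr)^2d\sigma\leqslant(M+o(1))\int\sigma\bigl(\psi'^2+\tfrac14\psi^2\bigr)d\sigma .
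\]

In the interaction term of \eqref{eq-test} we have $K=(1+o(1))D^{-3}$ and $c_{2,1/2}m^2=M$. The kernel $k_\beta=(4\sinh^2\frac\sigma2+4h^2)^{-3/2}$ satisfies $\int k_\beta\sim1/(2h^2)$ and $\int\sigma^2k_\beta\leqslant C|\log h|$. We use \eqref{eq-log}, the inequality
\[
\int\psi(\sigma)\psi(\sigma+p)\,d\sigma\geqslant\|\psi\|^2-\frac{p^2}2\|\psi'\|^2,
\]
and Young's inequality for the error. They show that the interaction term is at least
\[
\frac{M-o(1)}{2h^2}\|\psi\|^2-C|\log h|\,\|\psi'\|^2 .
\]
Since $\sigma\geqslant\eps h^{-2}$, it follows that for small $h$ we have $q[u_f]<0$ whenever
\[
\int\sigma\bigl(\psi'^2+\tfrac14\psi^2\bigr)d\sigma<\frac{1-\eps}{2h^2}\int\psi^2d\sigma .
\]
In the variable $\rho=h^2\sigma$ this is a regular Sturm--Liouville problem on $(\eps,2)$ with semiclassical parameter $h^2$. Its Weyl asymptotics gives
\[
\liminf h^2N(\beta)\geqslant\frac1\pi\int_\eps^2\Bigl(\frac{1-\eps}{2\rho}-\frac14\Bigr)_+^{1/2}d\rho .
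\]
The right-hand side tends to $1/2$ as $\eps\to0$.
\end{proof}

\section{Exact range of uniqueness for small $s$}
\label{exact}

The remaining case is $\nu<2$, that is, $n=2$ and $s<1/2$. We may take $\omega=(-1,1)$. Let $\mathrm B$ be the Euler beta function, and define $\beta_*(s)$ as the root of
\begin{equation}\label{eq-crit}
\int_0^\infty\frac{\rho^s\,d\rho}{(1-2\rho\cos2\beta+\rho^2)^{1+s}}=\frac{\mathrm B(1+s,1+s)}{\cos\pi s}.
\end{equation}
On $(0,\pi/2)$ the left-hand side decreases from $+\infty$ to $\mathrm B(1+s,1+s)$, so the root exists and is unique. Comparing the two sides at a fixed $\beta$ shows that $\beta_*\to\pi/2$ as $s\to0$, and $\beta_*\to0$ as $s\to1/2$.

\begin{theorem}\label{thm-exact}
There is $s_0>0$ such that, for $n=2$ and $s\in(0,s_0)$,
\[
N(\beta)=\begin{cases}1,&\beta_*(s)\leqslant\beta<\pi/2,\\ \infty,&0<\beta<\beta_*(s).\end{cases}
\]
\end{theorem}

For $-1<\alpha<\nu$ put
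\[
S(\alpha)=\mathrm{p.v.}\!\int_\R\frac{1-\rho_+^\alpha}{|1-\rho|^{2+2s}}\,d\rho-\int_0^\infty\frac{\rho^\alpha\,d\rho}{D(1,\rho)^{2+2s}},
\]
where $\rho_+^\alpha=0$ for $\rho<0$. By analytic continuation of beta integrals, the first term equals $-\mathrm B(1+\alpha,-\nu)-\mathrm B(\nu-\alpha,-\nu)$. For $\alpha=s$ the reflection formula turns this into the right-hand side of \eqref{eq-crit}; the same integral underlies the sharp Hardy inequality of \cite{BD}. Thus $S(s)=0$ for $\beta=\beta_*$, and $S(s)<0$ for $\beta<\beta_*$. The substitution $\rho=e^\sigma$ gives
\begin{equation}\label{eq-S}
S(\alpha)=S(s)-\int_\R\bigl(\cosh((\alpha-s)\sigma)-1\bigr)(k_0+k_\beta)(\sigma)\,d\sigma .
\end{equation}

We shall use the ground state representation (see \cite{FLS}). It consists in integrating against a symmetric kernel the identity
\begin{equation}\label{eq-gsr}
(U_Xg_X-U_Yg_Y)^2=(U_X-U_Y)(U_Xg_X^2-U_Yg_Y^2)+U_XU_Y(g_X-g_Y)^2,
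\end{equation}
in which subscripts denote the points of evaluation.

\begin{lemma}\label{lem-inf}
If $s<1/2$ and $\beta<\beta_*(s)$, then $N(\beta)=\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq-gsr}, the first term in \eqref{eq-test} equals
\[
\frac{c_{2,s}}2\iint K\,\varphi(\tilde x)\varphi(\tilde x')\,|f(l)-f(l')|^2dXdY .
\]
Fix $f=l^s\psi(\log l)\in C_0^\infty(\R_+)$ and let $f_L=f(\cdot/L)$. As $L\to\infty$, rescaling and dominated convergence give
\[
\frac{L^{2s}q[u_{f_L}]}{2c_{2,s}m^2}\to\frac12\iint_{\R^2}\frac{|f(l)-f(l')|^2}{|l-l'|^{2+2s}}\,dl\,dl'-\iint\frac{f(l)f(l')}{D^{2+2s}}\,dl\,dl' .
\]
By \eqref{eq-gsr} with $U=l_+^s$ and by \eqref{eq-log}, the limit equals
\[
S(s)\|\psi\|^2+\frac12\iint(k_0+k_\beta)(\sigma-\sigma')\,|\psi(\sigma)-\psi(\sigma')|^2d\sigma d\sigma' .
\]
The double integral is at most $\|\psi'\|^2\int\sigma^2(k_0+k_\beta)d\sigma$, and the last factor is finite. As $S(s)<0$, the limit form is negative definite on subspaces of any finite dimension. On each such subspace the convergence is uniform on the unit sphere, which proves the lemma.
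\end{proof}

To prove uniqueness we construct a positive supersolution for a rank one perturbation of the operator. From now on $s\leqslant1/10$ and $\beta\geqslant\pi/4$, and \emph{all constants are also independent of $s$}.

By \cite[Theorem 1.1]{BKM}, the eigenfunction $\varphi$, which is even and smooth in $(-1,1)$, is non-increasing on $(0,1)$ and concave on $(-\frac12,\frac12)$. We renormalize it by $\varphi(0)=1$ and keep the notation $m=\int\varphi$. Then $0\leqslant\varphi\leqslant1$, the total variation of $\varphi$ is $2$, and $\varphi\geqslant\frac12$ on $[-\frac14,\frac14]$. In particular, $\frac14\leqslant m\leqslant2$. We also have
\[
c_{1,s}=s(1+O(s)),\qquad c_{2,s}=\frac s\pi(1+O(s)),\qquad \Lambda\leqslant(\pi/2)^{2s}.
\]
The last bound follows from Jensen's inequality with the test function $\cos(\pi x/2)$.

Introduce
\[
\mathcal L=c_{2,s}^{-1}\bigl((-\Delta)^s-\Lambda\bigr),\qquad\varrho=(1+|X|^2)^{1/2},\qquad w=\varrho^{-2-2s},
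\]
\[
\widetilde\varphi=\varphi(hx-\kappa|z|),\qquad U_\alpha=\widetilde\varphi\,\varrho^\alpha,\qquad
u_1=\theta(z)\mathbf 1_{\Omega_\beta},\quad\theta(z)=(|z|^{-1/2}-1)_+ .
\]
These functions are even in $z$, so it suffices to consider $z>0$.

\begin{lemma}\label{lem-super}
Let $|\alpha|\leqslant1/4$ and let $s$ be small enough. At points of $\Omega_\beta$ with $z>0$,
\begin{align}
|\mathcal LU_\alpha-mS(\alpha)l^{\alpha-\nu}|&\leqslant Cl^{\alpha-\nu-1/5}&&\text{if }l\geqslant100,\label{eq-far}\\
|\mathcal LU_\alpha|&\leqslant C_R\bigl(|\alpha|+(\kappa/z)^{1/2}\bigr)&&\text{if }l\leqslant R,\label{eq-near}\\
\mathcal Lu_1&\geqslant(z^{-1/2}-C)\,w.\label{eq-u1}
\end{align}
\end{lemma}
\begin{proof}
The function $\varphi_+=\varphi(hx-\kappa z)$ satisfies $\mathcal L\varphi_+=0$ in $\mathcal T$ and coincides with $\widetilde\varphi$ for $z>0$. Subtracting $\varrho^\alpha(X)\varphi_+$ from $U_\alpha$, we find
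\begin{equation}\label{eq-LU}
\mathcal LU_\alpha(X)=\int\bigl(\varrho^\alpha(X)\varphi_+(Y)-\varrho^\alpha(Y)\widetilde\varphi(Y)\bigr)K(X,Y)\,dY .
\end{equation}

\noindent{\bf Estimate \eqref{eq-far}.}
We compare \eqref{eq-LU} with
\[
mS(\alpha)l^{\alpha-\nu}=m\,\mathrm{p.v.}\!\int_\R\frac{l^\alpha-(l')_+^\alpha}{|l-l'|^{2+2s}}\,dl'-m\int_0^\infty\frac{l'^\alpha\,dl'}{D(l,l')^{2+2s}}
\]
on three sets. Here $(\tilde x',l')$ are the coordinates of $Y$ in $\mathcal T$ or in the lower outlet.

First let $Y\in\mathcal T$ and $|l'-l|<l^{3/4}$. Since $\varrho^2=1+\tilde x^2+l^2$,
\[
\varrho^\alpha(Y)-\varrho^\alpha(X)=(l'-l)\,\partial_l\varrho^\alpha(X)+O\bigl(l^{\alpha-2}(|\tilde x'-\tilde x|+|l'-l|^2)\bigr).
\]
The linear term integrates to zero, and the rest contributes $O(l^{\alpha-2+\frac34(1-2s)})$. The same bound holds for the corresponding part of the one-dimensional integral.

Next, the parts with $|l'|\leqslant2$ contribute $O((1+l^\alpha)l^{-2-2s})$ to both expressions.

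On the remaining set we replace $X$ and $Y$ in the kernel by their projections on the axes. We also replace $\varrho^\alpha(X)$ by $l^\alpha$ and $\varrho^\alpha(Y)$ by $l'^\alpha$. Integration in $\tilde x'$ then produces the remaining parts of the one-dimensional integrals. The relative errors of the three replacements are $O(|X-Y|^{-1})$, $O(l^{-2})$ and $O(l'^{-2})$. So the total error is $O(l^{\alpha-\frac34(2+2s)}+l^{-2-2s})$.

For $s\leqslant1/10$ and $|\alpha|\leqslant1/4$, all these bounds are $O(l^{\alpha-\nu-1/5})$.

\medskip\noindent{\bf Estimate \eqref{eq-near}.}
Write $Y=(x',z')$ and split \eqref{eq-LU} as
\[
\int\widetilde\varphi(Y)\bigl(\varrho^\alpha(X)-\varrho^\alpha(Y)\bigr)K\,dY+\varrho^\alpha(X)\int_{z'<0}(\varphi_+-\widetilde\varphi)(Y)K\,dY .
\]
We have $|\varrho^\alpha(X)-\varrho^\alpha(Y)|\leqslant C_R|\alpha|\min\{|X-Y|,|X-Y|^{1/2}\}$, and $\widetilde\varphi$ is supported in two strips. So the first term is at most $C_R|\alpha|$ in modulus. The bound on the variation of $\varphi$ gives
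\[
\int_\R|\varphi_+-\widetilde\varphi|\,dx'\leqslant C\min\{1,\kappa|z'|\}\leqslant C(\kappa|z'|)^{1/2+2s}.
\]
Since $K\leqslant(z+|z'|)^{-2-2s}$, the second term is at most $C_R(\kappa/z)^{1/2}$ in modulus.

\medskip\noindent{\bf Estimate \eqref{eq-u1}.}
For $z\geqslant3$ we have $\mathcal Lu_1=-\int Ku_1\,dY\geqslant-Cw$.

Let $z<3$. Since $u_1\leqslant\theta$ with equality at $X$, we have
\[
(-\Delta)^su_1(X)\geqslant c_{1,s}\int_\R\frac{\theta(z)-\theta(z')}{|z-z'|^{1+2s}}\,dz'\geqslant c_{1,s}\Bigl(\frac{\theta(z)}{s\,(z/2)^{2s}}-Cz^{-1/2-2s}\Bigr).
\]
The second inequality follows by splitting the integral at $|z-z'|=z/2$. Therefore
\[
c_{2,s}\mathcal Lu_1\geqslant s\,z^{-2s}\Bigl(\frac{1-z^{2s}}s\,\theta(z)-Cz^{-1/2}\Bigr).
\]
The first term in the brackets is non-negative. For $z\leqslant z_0\leqslant1/4$ and $s$ small, depending on $z_0$, it is at least $\frac12z^{-1/2}\log(1/z_0)$. Fix a sufficiently small absolute $z_0$. Then $\mathcal Lu_1\geqslant z^{-1/2}$ for $z\leqslant z_0$, and $\mathcal Lu_1\geqslant-C$ for $z_0\leqslant z<3$. These bounds give \eqref{eq-u1}.
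\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
In view of Lemma \ref{lem-inf}, the monotonicity of $N$ and the bound $N\geqslant1$, it suffices to prove that $N(\beta_*)\leqslant1$. Let $\beta=\beta_*(s)$. Then $S(s)=0$, and $\kappa\to0$ as $s\to0$. For $\eta\in(0,1/2)$ put
\[
U=U_s-\eta\,U_{s-1/10}+\eta\,u_1 .
\]
Then $U\geqslant\widetilde\varphi/2$, so $\int wU\geqslant1/C$.

\medskip\noindent{\bf The supersolution.}
By \eqref{eq-S}, $S(s-\frac1{10})\leqslant-1/C$. So \eqref{eq-far} shows that, for $l$ larger than an absolute constant,
\[
\mathcal LU_{s-1/10}\leqslant-C^{-1}l^{s-\nu-1/10},\qquad|\mathcal LU_s|\leqslant Cl^{s-\nu-1/5}.
\]
Hence $\mathcal L(U_s-\eta U_{s-1/10})\geqslant0$ for $l\geqslant R_\eta$. For $l\leqslant R_\eta$, the first of these inequalities and \eqref{eq-near} give
\[
\mathcal LU_{s-1/10}\leqslant C\bigl(1+(\kappa/z)^{1/2}\bigr)w,\qquad
\mathcal LU_s\geqslant-C_\eta\bigl(s+(\kappa/z)^{1/2}\bigr)w .
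\]
Together with \eqref{eq-u1} this yields
\[
\mathcal LU\geqslant\bigl((\eta-C_\eta\kappa^{1/2})|z|^{-1/2}-C\eta-C_\eta s\bigr)w\qquad\text{in }\Omega_\beta\setminus\{z=0\}.
\]
Choosing first $\eta$ and then $s$ small enough, we obtain
\begin{equation}\label{eq-super}
\mathcal LU+w\int wU\geqslant0\qquad\text{in }\Omega_\beta\setminus\{z=0\}.
\end{equation}

\noindent{\bf The rank one perturbation.}
Let $u\in C_0^\infty(\Omega_\beta\setminus\{z=0\})$. Then $g=u/U$ is Lipschitz and compactly supported. Identity \eqref{eq-gsr} gives
\begin{multline*}
\frac{q[u]}{c_{2,s}}+\Bigl(\int wu\Bigr)^2=\frac12\iint\bigl(K(X,Y)-w_Xw_Y\bigr)U_XU_Y(g_X-g_Y)^2dXdY\\
+\int Ug^2\Bigl(\mathcal LU+w\int wU\Bigr)dX .
\end{multline*}
Since $|X-Y|\leqslant\varrho(X)\varrho(Y)$, we have $K(X,Y)\geqslant w_Xw_Y$. By \eqref{eq-super}, both terms on the right are non-negative. For $s<1/2$ such functions $u$ are dense in $\widetilde H^s(\Omega_\beta)$, and $w\in L_2(\R^2)$. So $q\geqslant0$ on the functions orthogonal to $w$, and $N(\beta_*)\leqslant1$.
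\end{proof}

\begin{remark}
Theorem \ref{thm-exact} does not extend to all $s<1/2$: for $s$ close to $1/2$ there are angles $\beta>\beta_*(s)$ with $N(\beta)\geqslant2$.
\end{remark}
\begin{proof}
By Theorem \ref{thm-small}, for $s=1/2$ and some $\beta>0$ the form $q$ is negative definite on a two-dimensional subspace of $C_0^\infty(\Omega_\beta)$. This persists for $s$ near $1/2$, because $\Lambda$ is continuous in $s$ \cite{DM}. On the other hand, $\beta_*(s)\to0$ as $s\to1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ESS} P. Exner, P. \v Seba, P. \v S\v tov\'\i\v cek, On existence of a bound state in an L-shaped waveguide, \emph{Czech. J. Phys. B} 39 (1989), 1181--1191.

\bibitem{Av91} Y. Avishai, D. Bessis, B. G. Giraud, G. Mantica, Quantum bound states in open geometries, \emph{Phys. Rev. B} 44 (1991), 8028--8034.

\bibitem{NaSh} S. A. Nazarov, A. V. Shanin, Trapped modes in angular joints of 2D waveguides, \emph{Appl. Anal.} 93 (2014), 572--582.

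\bibitem{Pa} K. Pankrashkin, Eigenvalue inequalities and absence of threshold resonances for waveguide junctions, \emph{J. Math. Anal. Appl.} 449 (2017), 907--925.

\bibitem{DLR} M. Dauge, Y. Lafranche, N. Raymond, Quantum waveguides with corners, \emph{ESAIM Proc.} 35 (2012), 14--45.

\bibitem{BaNa} F. L. Bakharev, A. I. Nazarov, Dirichlet fractional Laplacian in multi-tubes, \emph{J. Spectr. Theory} 13 (2023), 707--726.

\bibitem{BaMa} F. Bakharev, S. Matveenko, Fractional Laplacian in V-shaped waveguide, arXiv:2405.16892.

\bibitem{BaMa25} F. Bakharev, S. Matveenko, Fractional Laplacian in bended strip, arXiv:2511.19296.

\bibitem{INNT} E. Ignatev, A. I. Nazarov, P. Nichitenko, A. Tursunbaev, On the spectra of the mixed restricted-regional fractional Laplacians in a half-cylinder, arXiv:2612.42434.

\bibitem{Si} B. Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, \emph{Ann. Physics} 97 (1976), 279--288.

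\bibitem{Ch} R. Chen, Fundamental gaps of the restricted fractional Laplacian on thin planar convex domains, arXiv:2611.30610.

\bibitem{CaSi} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.

\bibitem{LY} E. H. Lieb, H.-T. Yau, The stability and instability of relativistic matter, \emph{Comm. Math. Phys.} 118 (1988), 177--213.

\bibitem{Ca} F. Calogero, Upper and lower limits for the number of bound states in a given central potential, \emph{Comm. Math. Phys.} 1 (1965), 80--88.

\bibitem{BD} K. Bogdan, B. Dyda, The best constant in a fractional Hardy inequality, \emph{Math. Nachr.} 284 (2011), 629--638.

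\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, \emph{J. Amer. Math. Soc.} 21 (2008), 925--950.

\bibitem{BKM} R. Ba\~nuelos, T. Kulczycki, P. J. M\'endez-Hern\'andez, On the shape of the ground state eigenfunction for stable processes, \emph{Potential Anal.} 24 (2006), 205--221.

\bibitem{DM} R. D. DeBlassie, P. J. M\'endez-Hern\'andez, $\alpha$-continuity properties of the symmetric $\alpha$-stable process, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2343--2359.

\end{thebibliography}
\end{document}
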